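\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,bm,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Ad}{\mathbb A}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\Oh}{\widehat{\mathcal O}}
\newcommand{\BB}{\mathcal B}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\bx}{box}
\DeclareMathOperator{\diam}{diam}
\title[Error terms with the optimal leading coefficient]
{Error terms for sums of linear transformations with the optimal leading coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
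\begin{document}
\begin{abstract}
Let $\LL_1,\LL_2$ be an irreducible, coprime pair of integer
$d\times d$ matrices, and let $H$ be the optimal leading coefficient
for $|\LL_1A+\LL_2A|$ found by Conlon and Lim. We prove that
\[
 |\LL_1A+\LL_2A|\ge H|A|-O\left(|A|^{1-1/d}\right)
\]
for all finite nonempty $A\subseteq\Z^d$. If the eigenvalues of
$\LL_1^{-1}\LL_2$ are real and positive, we reduce the error term to
$O((\log 2|A|)^{d-1})$ and show that this order is attained for every
such pair. Both results extend to pre-commuting families and to sums
of any number of algebraic dilates.
\end{abstract}
\maketitle

\section{Introduction}

Given integer $d\times d$ matrices $\LL_1,\ldots,\LL_k$ and a finite
set $A\subseteq\Z^d$, let
\[
 \LL_1A+\cdots+\LL_kA=\{\LL_1a_1+\cdots+\LL_ka_k:a_1,\ldots,a_k\in A\}.
\]
We study lower bounds for the size of this set in terms of $|A|$.
For $d=1$ and coprime integers $\LL_i$, Bukh \cite{Bukh} found the main
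term $(\sum_i|\LL_i|)|A|$. The error is bounded, as was shown by Balog
and Shakan \cite{BS} for two summands and by Shakan \cite{Shakan} in
general.

In higher dimensions we use the terminology of Conlon and Lim
\cite{CL,Algebraic}. The family $\LL_1,\ldots,\LL_k$ is
\emph{irreducible} if no subspaces $U,V\subseteq\Q^d$ with
$0<\dim U=\dim V<d$ satisfy $\LL_iU\subseteq V$ for all $i$. It is
\emph{coprime} if $|\det\bm P\det\bm Q|\ge1$ whenever
$\bm P,\bm Q\in\mathrm{GL}_d(\Q)$ and all $\bm P\LL_i\bm Q$ are
integral. It is \emph{pre-commuting} if the matrices $\bm P\LL_i$
commute for some $\bm P\in\mathrm{GL}_d(\Q)$. Every irreducible pair
is pre-commuting.

After work of Conlon and Lim \cite{CL} and of Lopez Bruch, Jing and
Mudgal \cite{LBJM}, Yan obtained the following Brunn--Minkowski type
bound, first for $k=2$ \cite[Theorem 1.3]{Yan} and then for all $k$.

\begin{theorem}\cite[Theorem 1.1]{YanK}\label{thm:Yan}
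If $\LL_1,\ldots,\LL_k$ are irreducible and coprime, then every finite
nonempty $A\subseteq\Z^d$ satisfies
\[
 |\LL_1A+\cdots+\LL_kA|
 \ge\Bigl(\sum_{i=1}^k|\det\LL_i|^{1/d}\Bigr)^d|A|-O\left(|A|^{1-1/d}\right).
\]
\end{theorem}

The coefficient here is usually not optimal. For a pre-commuting
family, $\det(x_1\LL_1+\cdots+x_k\LL_k)$ factors over $\CC$ as
$\prod_{j=1}^d(a_{1j}x_1+\cdots+a_{kj}x_k)$. Put
\[
 H(\LL_1,\ldots,\LL_k)=\prod_{j=1}^d(|a_{1j}|+\cdots+|a_{kj}|).
\]
By H\"older's inequality, this is at least the coefficient in
Theorem~\ref{thm:Yan}. For a pair of invertible matrices it is strictly
larger, unless all eigenvalues of $\LL_1^{-1}\LL_2$ have the same
modulus. Krachun and Petrov \cite{KP} conjectured that $H$ is the true
coefficient for two summands, and they proved this when one matrix is
the identity \cite{KPint}. Conlon and Lim settled the conjecture in the
following form.

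\begin{theorem}\cite[Theorem 1.7]{Algebraic}\label{thm:CL}
If $\LL_1,\ldots,\LL_k$ are pre-commuting, irreducible and coprime,
then every finite $A\subseteq\Z^d$ satisfies
\[
 |\LL_1A+\cdots+\LL_kA|\ge H(\LL_1,\ldots,\LL_k)|A|-o(|A|),
\]
and the coefficient cannot be increased.
\end{theorem}

In this paper, we obtain the coefficient of Theorem~\ref{thm:CL}
together with the error term of Theorem~\ref{thm:Yan}. To our
knowledge, no power saving was known when the two coefficients differ.

\begin{theorem}\label{thm:main}
If $\LL_1,\ldots,\LL_k$ are pre-commuting, irreducible and coprime,
then every finite nonempty $A\subseteq\Z^d$ satisfies
\[
 |\LL_1A+\cdots+\LL_kA|\ge H(\LL_1,\ldots,\LL_k)|A|-O\left(|A|^{1-1/d}\right).
\]
In particular, this holds for every irreducible, coprime pair.
\end{theorem}

The exponent is attained in every dimension; see Remark~\ref{rem:sharp}.
We deduce the theorem from a bound for algebraic dilates.

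\begin{theorem}\label{thm:dilates}
Let $k\ge2$, and let $\lambda_1=1,\lambda_2,\ldots,\lambda_k$ be nonzero
algebraic numbers generating a field $K$ of degree $d$ with ring of
integers $\OO$. Let $\fa=\lambda_1\OO+\cdots+\lambda_k\OO$ and
\begin{equation}\label{eq:H}
 H=[\fa:\OO]\prod_{\sigma:K\to\CC}\bigl(|\sigma\lambda_1|+\cdots+|\sigma\lambda_k|\bigr).
\end{equation}
Then every finite nonempty $A\subseteq\CC$ satisfies
\[
 |\lambda_1A+\cdots+\lambda_kA|\ge H|A|-O\left(|A|^{1-1/d}\right).
\]
\end{theorem}

For totally positive numbers the error is far smaller, and we determine
its order.

\begin{theorem}\label{thm:log}
In Theorem~\ref{thm:dilates}, suppose that all conjugates of every
$\lambda_i$ are real and positive. Then there are $C,c>0$ such that
\[
 |\lambda_1A+\cdots+\lambda_kA|\ge H|A|-C(\log 2|A|)^{d-1}
\]
for every finite nonempty $A\subseteq\CC$, while
\[
 |\lambda_1A+\cdots+\lambda_kA|\le H|A|-c(\log 2|A|)^{d-1}
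\]
for arbitrarily large $A\subseteq\OO$. The same two assertions hold for
subsets of $\Z^d$ in Theorem~\ref{thm:main}, if $k\ge2$, $\LL_1$ is
invertible and all eigenvalues of every $\LL_1^{-1}\LL_i$ are real and
positive.
\end{theorem}

For example, let
$\LL=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$.
Theorems~\ref{thm:Yan} and~\ref{thm:CL} bound $|A+\LL A|$ below by
$4|A|-O(|A|^{1/2})$ and $5|A|-o(|A|)$, respectively.
Theorem~\ref{thm:log} gives $5|A|-O(\log2|A|)$, and the logarithm is
necessary.

As in \cite{KPint,Algebraic}, we reduce to a dense subset of a cube and
compare it with a continuous problem. We pose that problem in the adele
ring of $K$, whose finite places replace the lattice densities of
\cite{Algebraic}. The new step is to make two comparisons. The first
loses a multiple of the boundary of $A$, but it controls the change of
$A$ under long translations. The second loses only a small fraction of
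that change, and it gains a multiple of the boundary. Together they
bound the boundary of $A$. Neither Theorem~\ref{thm:Yan} nor the lower
bound in Theorem~\ref{thm:CL} is used.

\section{Geometric and adelic estimates}

Let $K$ be a number field of degree $d$, and let $e_1=1,e_2,\ldots,e_d$
be a basis of its ring of integers $\OO$. Fix $k\ge2$, elements
$\lambda_1,\ldots,\lambda_k\in K^\times$, and a positive integer $q$
with $q\lambda_i/\lambda_j\in\OO$ for all $i,j$. Write
\[
 S(X)=\lambda_1X+\cdots+\lambda_kX.
\]
On $K_\infty=K\otimes\R=\prod_{v\mid\infty}K_v$, let $\|\cdot\|$ be the
maximum norm in the basis $(e_l)$, and let $B(N)=\{x:\|x\|\le N\}$.
The letters $C,c$ denote positive constants which may change from line
to line. They depend on the data just fixed, and on the parameter
$\delta$ when it is present.

For a prime $\fp$, let $|x|_\fp=N(\fp)^{-\operatorname{ord}_\fp x}$.
Let $P_i$ be the set of primes for which $i$ is the least index
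maximizing $|\lambda_i|_\fp$, and let $G_i$ be the restricted product
of the $K_\fp$ with $\fp\in P_i$. The adele ring of $K$ is
\[
 \Ad=\prod_{v\mid\infty}K_v\times G_1\times\cdots\times G_k.
\]
We call these finitely many factors \emph{blocks}, and we write
$\Oh=\prod_\fp\OO_\fp$. Haar measures are denoted by $\mu$ and are
normalized by $\mu(K_\infty/\OO)=\mu(\Oh\cap G_i)=1$. Put
\[
 H_{K_v}=\Bigl(\sum_j|\lambda_j|_v\Bigr)^{[K_v:\R]},\qquad
 H_{G_i}=\prod_{\fp\in P_i}|\lambda_i|_\fp,
\]
where $|\cdot|_v$ is the usual absolute value on $\R$ or $\CC$.
For a product $E$ of distinct blocks, let $H_E$ be the product of their
constants, and let $H=H_\Ad$. This agrees with \eqref{eq:H} when
$\lambda_1=1$. By the product formula, $H$ does not change when all
$\lambda_i$ are multiplied by the same element of $K^\times$.

For a subset $X$ of a product $\BB\times E$, its fibre over $y\in E$ is
denoted by $X_y$. We also write
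\[
 \omega_X(u)=\mu\bigl((X+u)\setminus X\bigr),
\]
using counting measure when $X$ is a finite subset of $K$. The function
$\omega_X$ is even and subadditive.

For $E=K_\infty$, the first part of the next lemma is essentially due
to Krachun and Petrov \cite{KP,KPint} and Conlon and Lim
\cite{Algebraic}. We shall also need the additional term in the second
part.

\begin{lemma}\label{lem:functions}
Let $E$ be a product of blocks, and let $Y\subseteq E$ be a relatively
compact Borel set. Let $f:Y\to[0,\infty)$ and $g:E\to[0,\infty)$ be
bounded Borel functions.
\begin{enumerate}
\item[(i)] If $g(\sum_j\lambda_jy_j)\ge\min_jf(y_j)$ for all
$y_1,\ldots,y_k\in Y$, then $\int g\ge H_E\int_Yf$.
\item[(ii)] If $G_i$ is not a factor of $E$ and
$g(\sum_j\lambda_jy_j)\ge f(y_i)$ for all $y_1,\ldots,y_k\in Y$, then
\[
 \int g\ge H_E\int_Yf+c\int_Y(\sup f-f).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
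Fix $i$. We first show that nonempty compact sets
$X\subseteq X'\subseteq E$ satisfy
\begin{equation}\label{eq:nested}
 \mu\Bigl(\lambda_iX+\sum_{j\ne i}\lambda_jX'\Bigr)
 \ge H_E\bigl(\mu(X)+\theta_E\,\mu(X'\setminus X)\bigr),
\end{equation}
where $\theta_E\ge0$, and $\theta_E>0$ if $G_i$ is not a factor of $E$.

Let $X_1,\ldots,X_k$ be nonempty compact subsets of a block $\BB$, with
$\mu(X_i)\ge a$ and $\mu(X_j)\ge b\ge a\ge0$ for $j\ne i$. Then
\begin{equation}\label{eq:block}
 \mu\Bigl(\sum_j\lambda_jX_j\Bigr)\ge H_\BB\bigl(a+\theta(b-a)\bigr).
\end{equation}
Indeed, if $\BB=G_j$, the sum contains a translate of $\lambda_jX_j$,
so we may take $\theta=1$ for $j\ne i$ and $\theta=0$ for $j=i$.
If $\BB=K_v$ has real dimension $n$, put
$\alpha=1-|\lambda_i|_v/\sum_j|\lambda_j|_v$. The Brunn--Minkowski
inequality gives the lower bound
$H_\BB(a^{1/n}+\alpha(b^{1/n}-a^{1/n}))^n$, so we may take
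$\theta=\alpha^n$.

We prove \eqref{eq:nested} by induction on the number of blocks. It is
trivial for the empty product. Let $E=\BB\times E'$, and let
$\phi,\psi,\chi$ be the measures of the fibres over $E'$ of $X$, of $X'$
and of the sum in \eqref{eq:nested}. These functions are upper
semicontinuous. Put $a=\max\phi$. For $0<t\le a$, \eqref{eq:block} gives
\[
 \{\chi\ge H_\BB t\}\supseteq
 \lambda_i\{\phi\ge t\}+\sum_{j\ne i}\lambda_j\{\psi\ge t\}.
\]
For $t>a$, the set $\{\chi\ge H_\BB(a+\theta(t-a))\}$ contains a
translate of $\lambda_j\{\psi\ge t\}$ for any $j\ne i$. Integrating and
using the induction hypothesis, we get
\[
 \frac1{H_E}\int\chi\ge\mu(X)+\theta_{E'}\int_0^a\mu\{\psi\ge t>\phi\}\,dt
 +c\theta\int_a^\infty\mu\{\psi\ge t\}\,dt.
\]
This gives \eqref{eq:nested} with $\theta_E=\min(\theta_{E'},c\theta)$.

Now let $0<t<\sup f$ and $X=\{f>t\}$. The set $\{g>t\}$ contains $S(X)$
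in case (i), and it contains $\lambda_iX+\sum_{j\ne i}\lambda_jY$ in
case (ii). Apply \eqref{eq:nested} to compact sets approximating $X$
and $Y$ from inside, and integrate over $t$.
\end{proof}

The next lemma is a weak stability estimate for the Brunn--Minkowski
inequality; see \cite{FHT} for much stronger results. We derive it by
Bonnesen's slicing argument from the continuous $3k-4$ theorem of Ruzsa
\cite{Ruzsa}. In the form given in \cite[Theorem 1]{deRoton}, that
theorem says that nonempty compact sets $X,Z\subseteq\R$ satisfy
\begin{equation}\label{eq:Ruzsa}
 \mu(X+Z)\ge\mu(X)+\mu(Z)+\min\{\mu(X),\ \mu(Z),\ \diam X-\mu(X)\}.
\end{equation}
Here and in the next lemma, $\mu$ is Lebesgue measure.

\begin{lemma}\label{lem:plane}
Let $n\in\{1,2\}$ and $\tau>0$. There is $\kappa=\kappa(n,\tau)>0$ such
that, if $X,Z\subseteq\R^n$ are nonempty and compact, $\diam X\le L$
and $\mu(Z)\ge\tau^n\mu(X)$, then
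\[
 \mu(X+Z)\ge(1+\tau)^n\mu(X)+\kappa\bigl(\omega_X(u)-|u|L^{n-1}\bigr)_+
 \qquad(u\in\R^n).
\]
\end{lemma}

\begin{proof}
For $X\subseteq\R$, let $\eta(X)=(\omega_X(u)-|u|)_+$. This is at most
$\mu(X)$ and at most $\diam X-\mu(X)$. By \eqref{eq:Ruzsa},
\begin{equation}\label{eq:line}
 \mu(X+Z)\ge\mu(X)+\mu(Z)+\min\{\eta(X),\mu(Z)\}.
\end{equation}
The case $n=1$ follows, with $\kappa=\min(1,\tau)$.

Let $n=2$. We may assume that $\mu(X)>0$. Take fibres parallel to $u$,
and put
\[
 \kappa=\frac{\tau^2}{2(1+\tau)^2+2},\qquad
 \phi(y)=\mu(X_y)+\kappa\eta(X_y),\qquad \psi(y)=\mu(Z_y).
\]
Let $a=\sup\phi$ and $b=\sup\psi$. Some fibre of $X$ has measure at
least $a/2$, and the projection of $Z$ has measure at least $\mu(Z)/b$.
If $b<\kappa a$, it follows that
$\mu(X+Z)\ge\mu(Z)/(2\kappa)\ge((1+\tau)^2+1)\mu(X)$, which suffices.

Suppose that $b\ge\kappa a$. If $0<t<1$, $\phi(y)>ta$ and
$\psi(y')>tb$, then $\mu(X_y+Z_{y'})\ge t(a+b)$. This is clear when
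$\mu(X_y)\ge ta$. Otherwise $\psi(y')>\kappa ta\ge\kappa\eta(X_y)$, and
it follows from \eqref{eq:line}. The one-dimensional Brunn--Minkowski
inequality and the Cauchy--Schwarz inequality now give
\begin{align*}
 \mu(X+Z)&\ge(a+b)\int_0^1\bigl(\mu\{\phi>ta\}+\mu\{\psi>tb\}\bigr)\,dt\\
 &=(a+b)\Bigl(\frac1a\int\phi+\frac{\mu(Z)}b\Bigr)
 \ge\Bigl(\Bigl(\int\phi\Bigr)^{1/2}+\mu(Z)^{1/2}\Bigr)^2\\
 &\ge(1+\tau)^2\mu(X)+\kappa\int\eta(X_y)\,dy.
\end{align*}
The last integral is at least $(\omega_X(u)-|u|L)_+$.
\end{proof}

For compact $X\subseteq\Ad$, put $\Delta(X)=\mu(S(X))-H\mu(X)$.
Lemma~\ref{lem:functions} shows that $\Delta(X)\ge0$.

\begin{lemma}\label{lem:stability}
For each $\delta>0$ there is a positive integer $m_0$ with the following
property. If $N>0$ and $X\subseteq B(N)\times\Oh$ is compact with
$\mu(X)\ge\delta N^d$, then
\[
 \omega_X(u)\le C\bigl(\Delta(X)+\|u_\infty\|N^{d-1}\bigr)
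\]
for all $u=(u_\infty,u_f)\in K_\infty\times m_0\Oh$.
\end{lemma}

\begin{proof}
Let $\beta=2^{-d-1}\delta$, $r=\lceil1/\beta\rceil$ and $m_0=q\,r!$.
By subadditivity, we may assume that $u$ lies in a single block $\BB$.
Write $\Ad=\BB\times E$, let $Y$ be the projection of $X$ to $E$, and
put
\[
 \phi(y)=\mu(X_y),\qquad g(z)=\mu(S(X)_z)/H_\BB.
\]

First let $\BB=K_v$ have real dimension $n$. Given
$y_1,\ldots,y_k\in Y$, choose $i$ with $\phi(y_i)$ least. By the
Brunn--Minkowski inequality, Lemma~\ref{lem:plane} applies to $X_{y_i}$
and $Z=\sum_{j\ne i}\lambda_i^{-1}\lambda_jX_{y_j}$, with
$\tau=\sum_{j\ne i}|\lambda_j/\lambda_i|_v$. It gives
$g(\sum_j\lambda_jy_j)\ge f(y_i)$, where
\[
 f(y)=\phi(y)+c\bigl(\omega_{X_y}(u)-C\|u\|N^{n-1}\bigr)_+.
\]
Since $\mu(Y)\le CN^{d-n}$, Lemma~\ref{lem:functions}(i) gives the
required bound.

Now let $\BB=G_i$. Since $\mu(Y)\le(2N)^d$, we have
$\sup\phi\ge2\beta$. Let $Y'=\{\phi\ge\beta\}$. As
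$g(\sum_j\lambda_jy_j)\ge\phi(y_i)$ for all $y_1,\ldots,y_k\in Y$,
Lemma~\ref{lem:functions}(ii) yields
\begin{equation}\label{eq:thin}
 \int_{Y\setminus Y'}\omega_{X_y}(u)\,dy\le\int_{Y\setminus Y'}\phi
 \le\int_Y(\sup\phi-\phi)\le C\Delta(X).
\end{equation}
Fix $j\ne i$ and put $w=\lambda_iu/(r!\lambda_j)\in\Oh\cap G_i$. Let
$y_1,\ldots,y_k\in Y'$. The sets $X_{y_j}+sw$ with $0\le s\le r$ lie in
a group of measure $1$, so they are not pairwise disjoint. Thus
$sw\in X_{y_j}-X_{y_j}$ for some $1\le s\le r$. The fibre of $S(X)$
over $\sum_l\lambda_ly_l$ then contains a translate of
$\lambda_i(X_{y_i}\cup(X_{y_i}+su/r!))$. By subadditivity,
\[
 g\Bigl(\sum_l\lambda_ly_l\Bigr)\ge\phi(y_i)+\omega_{X_{y_i}}(u)/r!.
\]
Lemma~\ref{lem:functions}(i) on $Y'$ and \eqref{eq:thin} give
$\int_{Y'}\omega_{X_y}(u)\,dy\le C\Delta(X)$. Adding \eqref{eq:thin}
finishes the proof.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:dilates}}

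In this section, $\lambda_1=1$ and $K=\Q(\lambda_2,\ldots,\lambda_k)$.
For finite $A\subseteq K$, let
\[
 D(A)=|S(A)|-H|A|.
\]
In the first three lemmas, $\delta>0$ is fixed, $N\ge1$, and
\begin{equation}\label{eq:dense}
 A\subseteq\OO\cap B(N),\qquad |A|\ge\delta N^d.
\end{equation}
We write $D_+=\max(D(A),0)$, and we measure the boundary of $A$ by
\[
 b(m)=\sum_{l=1}^d\omega_A(me_l).
\]
Let $m_0$ be the integer given by Lemma~\ref{lem:stability} for the
density $\delta/(2(q+1)^d)$.

\begin{lemma}\label{lem:first}
For every integer $1\le m\le N$, we have $D(A)\ge-Cb(m)$ and
\[
 \omega_A(h)\le C\bigl(D_++b(m)+\|h\|N^{d-1}\bigr)\qquad(h\in m_0\OO).
\]
The constant $C$ is independent of $m$.
\end{lemma}

\begin{proof}
The set $T_1=(\sum_l[0,1)e_l)\times\Oh$ is a fundamental domain for $K$
in $\Ad$ and has measure $1$. The same is true of $T=qmT_1$. Since
$S(\overline{T_1})$ is a compact subset of $K_\infty\times q^{-1}\Oh$,
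it lies in $F+T_1$ for a fixed finite set $F\subseteq q^{-1}\OO$. Let
\[
 A'=\{a\in A:a+qmF\subseteq A\},\qquad X=A'+\overline T.
\]
Then $|A\setminus A'|\le\sum_{x\in F}\omega_A(qmx)\le Cb(m)$. Moreover,
$\mu(X)=|A'|$, and $\lambda_1=1$ gives
\[
 S(X)\subseteq S(A')+qmF+T\subseteq S(A)+T.
\]
Hence $0\le\Delta(X)\le D(A)+Cb(m)$, which proves the first assertion.

If $|A'|<|A|/2$, then $\omega_A(h)\le|A|\le Cb(m)$. Otherwise
Lemma~\ref{lem:stability} applies to $X\subseteq B((q+1)N)\times\Oh$.
The second assertion follows, because
$\omega_A(h)\le\omega_{A'}(h)+|A\setminus A'|$ and
$\omega_{A'}(h)=\omega_X(h)$.
\end{proof}

For the second comparison we use local densities and choose a scale by
the pigeonhole principle, as Krachun and Petrov do in
\cite[Section 4]{KPint}. Here all errors are measured by $\omega_A$
rather than by $|A|$.

\begin{lemma}\label{lem:second}
For every $0<\eps<1$ there are positive integers $m\le M$, independent
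of $A$ and $N$, such that for $N\ge M$,
\[
 b(m)\le C(D_++\eps\Omega),\qquad\text{where}\quad
 \Omega=\max_{h\in m_0\OO\cap B(M)}\omega_A(h).
\]
The constant $C$ is independent of $\eps$.
\end{lemma}

\begin{proof}
Let $P=P_2\cup\cdots\cup P_k$. This is the finite set of primes at which
some $\lambda_i$ is not integral. Put
\[
 G=K_\infty\times G_2\times\cdots\times G_k,\qquad
 \OO_P=\prod_{\fp\in P}\OO_\fp.
\]
Then $H_G=H$. The ring $\Gamma$ of elements of $K$ which are integral
outside $P$ contains every $\lambda_i$ and is a lattice of covolume $1$
in $G$.

We first choose the scales. Let
\[
 \beta=4^{-d-1}\delta,\quad r=\lceil2/\beta\rceil,\quad
 J=\lceil1/\eps\rceil+1,\quad m=r!\,m_0q^{J+2},\quad h_l=me_l/r!.
\]
Write $U(L,t)=B(L)\times m_0q^t\OO_P$. For integers
$L_0<\cdots<L_{J+1}$, put $U_j=U(L_j,J+1-j)$, and for $0\le j\le J$ put
\[
 U_j'=U(C_0L_j,J-j),\qquad W_j=U(L_{j+1}/2,J-j).
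\]
Here $C_0$ is a constant so large that
\[
 U_0+U_0+U_0+\lambda_2U_j+\cdots+\lambda_kU_j\subseteq U_j'.
\]
Choose $L_0$ so large that $U_0$ contains all $sh_l$ and
$sh_l/\lambda_2$ with $s\in\Z$, $|s|\le r!$, and also a Borel
fundamental domain $T$ for $m_0\Gamma$. The latter is possible because
$m_0\Gamma$ is dense in $\prod_{\fp\in P}K_\fp$. Then choose each
$L_{j+1}\ge4C_0L_j$ so large that the set
\[
 \partial_j=\bigcup_{u\in U_j'}\bigl(W_j\mathbin{\triangle}(W_j+u)\bigr)
\]
has measure at most $\eps\mu(W_j)$. In particular,
$W_j+U_j'\subseteq U_{j+1}$ and $\mu(W_j+U_j')\le2\mu(W_j)$. Let
$M=3L_{J+1}$.

For finite $A'\subseteq\Gamma$, define
$F_{A'}(x)=|A'\cap(x-T)|/\mu(T)$. Each set $x-T$ contains exactly
$[\Gamma:m_0\Gamma]=\mu(T)$ points of $\Gamma$. Hence
$0\le F_{A'}\le1$, and $\int F_{A'}=|A'|$. We claim that
\begin{equation}\label{eq:shift}
 \int_G|F_A(x-u)-F_A(x)|\,dx\le2\Omega\qquad(u\in U_{J+1}).
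\end{equation}
The sets $T_h=T\cap(T+u-h)$ with $h\in m_0\Gamma$ partition $T$, and the
sets $T_h+h$ partition $T+u$. If $T_h\ne\varnothing$, then
$h\in u+T-T$, so $h\in m_0\OO\cap B(M)$. Now \eqref{eq:shift} follows
from
\[
 F_A(x-u)-F_A(x)=\frac1{\mu(T)}\sum_h\sum_{a\in\Gamma}
 \bigl(1_{A+h}(a)-1_A(a)\bigr)1_{T_h}(x-a).
\]

For $0\le j\le J$, let $f_j(x)$ and $g_j(x)$ be the averages of $F_A$
and $F_{S(A)}$ over $x+W_j$. These functions are continuous, with
integrals $|A|$ and $|S(A)|$. Put
\[
 f_j^-(x)=\min_{u\in U_j'}f_j(x+u),\qquad Y_j=A+U_j,\qquad
 \zeta_j=\int_{G\setminus Y_j}f_j.
\]
The function $F_A$ vanishes outside $Y_0$, and $f_j$ vanishes outside
$A+U_{j+1}$. Since $W_j$ and $W_j+u$ have equal measure,
\[
 0\le f_j(x)-f_j^-(x)\le\frac1{\mu(W_j)}\int_{\partial_j}|F_A(x+w)-F_A(x)|\,dw.
\]
Thus \eqref{eq:shift} gives
\begin{equation}\label{eq:errors}
 \int(f_j-f_j^-)\le2\eps\Omega,\qquad
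 \zeta_j\le\int_{G\setminus Y_0}f_j\le\int|f_j-F_A|\le2\Omega.
\end{equation}

Let $Y_j'=\{x\in Y_j:f_j^-(x)\ge\beta\}$. We next show that
\begin{equation}\label{eq:sparse}
 \mu(Y_j\setminus Y_j')\le C(D_++\zeta_j+\eps\Omega)\qquad(0\le j\le J).
\end{equation}
As $\mu(Y_j)\le(4N)^d\le C|A|$, we may assume that
$\zeta_j+2\eps\Omega\le|A|/2$. Then
\[
 \int_{Y_j}f_j^-\ge|A|-\zeta_j-2\eps\Omega\ge|A|/2,
\]
so $\sup_{Y_j}f_j^-\ge2\beta$. Given $x_1,\ldots,x_k\in Y_j$, choose
$a_i\in A$ with $x_i-a_i\in U_j$ for $i\ge2$. Since $S(A)$ contains
$A+\sum_{i\ge2}\lambda_ia_i$,
\[
 g_j\Bigl(\sum_i\lambda_ix_i\Bigr)
 \ge f_j\Bigl(x_1+\sum_{i\ge2}\lambda_i(x_i-a_i)\Bigr)\ge f_j^-(x_1).
\]
The block $G_1$ is not a factor of $G$. Hence
Lemma~\ref{lem:functions}(ii) gives
\[
 |S(A)|\ge H(|A|-\zeta_j-2\eps\Omega)+c\beta\mu(Y_j\setminus Y_j'),
\]
and \eqref{eq:sparse} follows.

By \eqref{eq:errors}, $\mu(Y_J'\setminus Y_0)\le2\Omega/\beta$.
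Together with \eqref{eq:sparse} for $j=J$, this yields
$\mu(Y_J\setminus Y_0)\le C(D_++\Omega)$. The sets $Y_j$ are increasing,
so there is $0\le j\le J-2$ with
$\mu(Y_{j+2}\setminus Y_j)\le C\eps(D_++\Omega)$. Fix this $j$. Since
$\zeta_j\le\mu(Y_{j+1}\setminus Y_j)$, another use of \eqref{eq:sparse}
gives
\begin{equation}\label{eq:scale}
 \mu(Y_{j+2}\setminus Y_j')\le C(D_++\eps\Omega).
\end{equation}

It remains to gain the boundary term. Fix $l$, write $h=h_l$, and put
$A_s=(A+sh)\setminus A$. Let $x_1,\ldots,x_k\in Y_j'$. As
$f_j(x_2)\ge\beta$, the set $A'=A\cap(x_2+W_j-T)$ has at least
$\beta\mu(W_j)$ elements. Let $A''=\bigcup_{s=0}^r(A'+sh/\lambda_2)$.
The function $F_{A''}$ vanishes outside $x_2+W_j+U_j'$, so
\[
 |A''|\le2\mu(W_j)<(r+1)|A'|.
\]
Therefore there are $a_2\in A'$ and $1\le s\le r$ with
$a_2+sh/\lambda_2\in A$. Note that $x_2-a_2\in U_{j+1}$. For $i\ge3$
choose $a_i\in A$ with $x_i-a_i\in U_j$, and put
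$u=\sum_{i\ge2}\lambda_i(x_i-a_i)$. Now $S(A)$ contains
$(A\cup A_s)+\sum_{i\ge2}\lambda_ia_i$, whence
\[
 g_{j+1}\Bigl(\sum_i\lambda_ix_i\Bigr)\ge f_{j+1}^-(x_1)
 +\frac1{\mu(W_{j+1})}\int_{x_1+u+W_{j+1}}F_{A_s}.
\]
The set $A_{r!}$ is covered by the sets $A_s+tsh$ with $0\le t<r!/s$.
For these $t$, the set $W=U(L_{j+2}/4,J-j-1)$ satisfies
$W-tsh-u\subseteq W+U_{j+1}'\subseteq W_{j+1}$. Consequently,
\[
 g_{j+1}\Bigl(\sum_i\lambda_ix_i\Bigr)\ge f_{j+1}^-(x_1)+\gamma(x_1),
 \qquad
 \gamma(x)=\frac1{r!\,\mu(W_{j+1})}\int_{x+W}F_{A_{r!}}.
\]
Both $f_{j+1}^-$ and $\gamma$ are at most $1$ and vanish outside
$Y_{j+2}$. Also $\int\gamma=\omega_A(me_l)/(2^dr!)$. By
Lemma~\ref{lem:functions}(i) on $Y_j'$ and \eqref{eq:errors},
\[
 |S(A)|\ge H\Bigl(|A|-2\eps\Omega+\frac{\omega_A(me_l)}{2^dr!}
 -2\mu(Y_{j+2}\setminus Y_j')\Bigr).
\]
Insert \eqref{eq:scale} and sum over $l$. Since $\beta$ and $r$ do not
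depend on $\eps$, this proves the lemma.
\end{proof}

\begin{lemma}\label{lem:dense}
Under \eqref{eq:dense}, we have $D(A)\ge-CN^{d-1}$ and
\[
 \omega_A(h)\le C\bigl(D_++\|h\|N^{d-1}\bigr)\qquad(h\in m_0\OO).
\]
\end{lemma}

\begin{proof}
For $N\ge M$, Lemmas~\ref{lem:first} and~\ref{lem:second} give
\[
 b(m)\le CD_++C\eps\bigl(b(m)+MN^{d-1}\bigr),
\]
with $C$ independent of $\eps$. Fix $\eps$ with $C\eps\le1/2$. Then $m$
and $M$ are fixed, and $b(m)=O(D_++N^{d-1})$. Both assertions now follow
from Lemma~\ref{lem:first}; for the first we may assume that $D_+=0$.
For $N<M$, the size of $A$ is bounded and both are trivial.
\end{proof}

The reduction to \eqref{eq:dense} is due to Conlon and Lim
\cite[Sections 4 and 5]{Algebraic}. A more general statement is
\cite[Lemma 3.4]{YanK}. For completeness we give a proof along the same
lines.

\begin{lemma}\label{lem:model}
There is $\delta>0$ such that, for every finite nonempty
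$A\subseteq\CC$ with $|S(A)|\le H|A|$, there are $N\ge1$ and
$A'\subseteq\OO\cap B(N)$ with
\[
 |A'|=|A|\ge\delta N^d,\qquad |S(A')|\le|S(A)|.
\]
\end{lemma}

\begin{proof}
After applying a $K$-linear map $\CC\to K$ which is injective on $A$
and translating, we may assume that $0\in A\subseteq K$. Consider the
$x\in K$ for which $|A+xA|=O_x(|A|)$ holds for all such $A$. They
include $\lambda_2,\ldots,\lambda_k$. By the Pl\"unnecke--Ruzsa
inequality \cite[Corollary 6.29]{TV}, any such $x_1,\ldots,x_t$ satisfy
$|\pm x_1A\pm\cdots\pm x_tA|=O(|A|)$. Thus they are closed under
quotients and differences, and so they form all of $K$.

By Freiman's theorem \cite[Theorem 5.33]{TV}, $A$ lies in a progression
$P=\{\sum_{j=1}^rn_jg_j:|n_j|\le N_j\}$ in $K$, with $r\le C$ and
$|P+P|\le C|A|$. By Ruzsa's covering lemma \cite[Lemma 2.14]{TV}, $P$ is
covered by $O(1)$ translates of $A-A$. Hence
$|e_1P+\cdots+e_dP|\le C|A|$.

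Let $\Lambda=\OO^r$ and $\pi(x)=\sum_jx_jg_j$. Give $\Lambda\otimes\R$
the norm $\max_j\|x_j\|/N_j$, and let $\Lambda(t)$ be the set of points
of $\Lambda$ of norm at most $t$. Then
\begin{equation}\label{eq:module}
 A\subseteq\pi\Lambda(1),\qquad|\pi\Lambda(1)|\le C|A|,\qquad
 \|\alpha x\|\le C_0\|\alpha\|\|x\|\quad(\alpha\in K_\infty),
\end{equation}
with a constant $C_0\ge1$. For any norm, a packing argument covers
$\Lambda(t)$ by $(2t+1)^{rd}$ translates of $\Lambda(1)$. Put
$t_0=2C_0\sum_i\|q\lambda_i\|$. If $\pi(y)=0$ for some nonzero
$y\in\Lambda(t_0)$, replace $\Lambda$ by $\Lambda/(\Lambda\cap Ky)$ with
the quotient norm. Rounding an element of $K_\infty y$ to $\OO y$ shows
that each point of norm at most $1$ in the new lattice lifts to
$\Lambda(1+C_0t_0)$. So \eqref{eq:module} persists with a larger $C$.
After at most $r$ steps there is no such $y$. Then
$|\Lambda(1)|\le C|A|$, and $A$ has a lift $A_0\subseteq\Lambda(1)$.
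Since $\pi$ is injective on $qS(A_0)\subseteq\Lambda(t_0/2)$, we have
$|S(A_0)|=|S(A)|$.

Replace $\Lambda$ by its intersection with the $K$-span of
$\Lambda(1)$, and again call its rank $r$. Let $v_j$ be a shortest
vector of $\Lambda$ outside $Kv_1+\cdots+Kv_{j-1}$, and let
$\ell_j=\|v_j\|\le1$. For $1\le l\le d$, the $((j-1)d+l)$th successive
minimum of $\Lambda$ is at least $\ell_j$. Minkowski's second theorem
therefore gives
\[
 |\det(w_1,\ldots,w_{rd})|\le C\det\Lambda\prod_i\|w_i\|\prod_j\ell_j^{-d}
\]
for all vectors $w_i$. Hence the vectors $e_lv_j$ generate a sublattice
of index $I\le C$. By Cramer's rule, $IA_0$ lies in
\[
 \Bigl\{\sum_jx_jv_j:x_j\in\OO\cap B(M_j)\Bigr\},\qquad
 M_j=\lceil C/\ell_j\rceil.
\]
This set has $N^d$ elements, where $N=\prod_j(2M_j+1)$. Its elements
have bounded norm, so $N^d\le C|A|$. The $K$-linear map
$\sum_jx_jv_j\mapsto\sum_jx_j\prod_{i<j}(2M_i+1)$ sends it injectively
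into $\OO\cap B(N)$. Take $A'$ to be the image of $IA_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dilates}]
We may assume that $|S(A)|\le H|A|$. Apply Lemma~\ref{lem:dense} to the
set $A'$ from Lemma~\ref{lem:model}, and use
$N^{d-1}\le C|A|^{1-1/d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We pass to a number field as in \cite{Algebraic}. Discard the zero
matrices. If only one matrix remains, then $d=1$, the matrix is $\pm1$,
and there is nothing to prove. Otherwise, the commuting matrices
$\bm P\LL_i$ have no common nonzero proper invariant subspace. So they
generate a field $K$ over which $\Q^d$ is one-dimensional. The elements
$\lambda_i=\LL_1^{-1}\LL_i$ of $K$ have no such subspace either, and
hence generate $K$. Identifying $\Q^d$ with $K$, we have
\[
 \Bigl|\sum_i\LL_iA\Bigr|=|S(A)|,\qquad
 H(\LL_1,\ldots,\LL_k)=|\det\LL_1|\prod_\sigma\sum_i|\sigma\lambda_i|.
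\]
Let the columns of $\bm Q$ and $\bm R$ be bases of $\OO$ and $\fa$. The
matrices $\bm R^{-1}\LL_1^{-1}\LL_i\bm Q$ are integral, so coprimeness
gives $|\det\LL_1|\le[\fa:\OO]$. Thus $H(\LL_1,\ldots,\LL_k)\le H$, and
the result follows from Theorem~\ref{thm:dilates}.
\end{proof}

Since the coefficient in Theorem~\ref{thm:CL} cannot be increased, we
in fact have $H(\LL_1,\ldots,\LL_k)=H$ in this proof.

\begin{remark}\label{rem:sharp}
The standard examples show that the exponent $1-1/d$ cannot be lowered
in general. Let $\lambda=2^{1/d}$, $N_j=\lceil t\lambda^{-j}\rceil$ and
$A=\{\sum_{j=0}^{d-1}x_j\lambda^j:x_j\in\Z,\ 0\le x_j<N_j\}$. Then
\[
 |A+\lambda A|\le(N_0+2N_{d-1}-2)\prod_{j=1}^{d-1}(N_j+N_{j-1}-1).
\]
The ratios $r_0=2N_{d-1}/N_0$ and $r_j=N_{j-1}/N_j$ equal
$\lambda+O(1/t)$ and have product $2$. Hence
$\prod_j(1+r_j)=(1+\lambda)^d+O(t^{-2})$. As $H=(1+\lambda)^d$, we get
$|A+\lambda A|\le H|A|-c|A|^{1-1/d}$ for large $t$.
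\end{remark}

\section{Proof of Theorem~\ref{thm:log}}

By the proof of Theorem~\ref{thm:main}, it is enough to treat dilates.
Dividing every $\lambda_i$ by $\sum_j\lambda_j$ changes neither $H$ nor
$D(A)$. So from now on
\[
 \lambda_1+\cdots+\lambda_k=1.
\]
Identify $K_\infty$ with the ring $\R^d$ through the real embeddings
$\sigma_1,\ldots,\sigma_d$. Then $\lambda_i\in(0,1)^d$ and
$H_{K_\infty}=1$. A \emph{box} is a product of bounded intervals in these
coordinates, and $\bx(A)$ is the smallest closed box containing $A$.
Every box $Q$ satisfies $S(Q)=Q$. By Dirichlet's unit theorem, a box of
positive measure can be multiplied by a unit so that its sides become
comparable.

Call $\Pi\subseteq K$ \emph{periodic} if it is a nonempty finite union of
cosets of $m\OO$ for some integer $m\ge1$. Its density $\rho(\Pi)$ is
the number of these cosets divided by $m^d$. If $\Pi$ is periodic, so is
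$S(\Pi)$. The product of the coordinates of a nonzero point of $m\OO$ is
at least $1$ in absolute value. Hence Skriganov's theorem on admissible
lattices \cite[Theorem 1.1]{Skr} gives, uniformly over all boxes $Q$,
\begin{equation}\label{eq:Skr}
 |\Pi\cap Q|=\rho(\Pi)\mu(Q)+O_\Pi\bigl(\log^{d-1}(2+\mu(Q))\bigr).
\end{equation}

We first describe the case of equality in Lemma~\ref{lem:functions}. Let
$E=K_\infty\times E_f$, where $E_f$ is a product of some of the $G_i$.
Call a subset of $E$ \emph{regular} if it is a finite union of sets
$X_0\times\Xi$, where $\Xi\subseteq E_f$ is compact and open, and $X_0$ is
a bounded Borel set with Lebesgue density $1$ at each of its points.
Finite unions, finite intersections and projections along a block $G_i$
preserve regularity. A regular set of measure zero is empty.

\begin{lemma}\label{lem:equality}
Let $X,Z\subseteq E$ be regular and nonempty, and let $Y\supseteq X$ be
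compact. Suppose that $\mu(Z)\le H_E\mu(X)$ and
\begin{equation}\label{eq:triple}
 \lambda_iX+\sum_{j\ne i}\lambda_jY\subseteq Z\qquad(1\le i\le k).
\end{equation}
Then $\mu(Y\setminus X)=0$ and $Y=R\times\Xi$, where $R$ is a closed box
and $\Xi$ is compact and open.
\end{lemma}

\begin{proof}
We use induction on the number of blocks in $E_f$. First let
$E=K_\infty$. Lemma~\ref{lem:functions}(ii) with $f=1_X$ and $g=1_Z$
gives $\mu(Y\setminus X)=0$. Since $X\subseteq S(X)\subseteq Z$ and
$\mu(Z)\le\mu(X)$, the regular set $Z$ lies in $R=\overline X$. Thus
$S(R)\subseteq R$, and $\lambda_2y+(1-\lambda_2)R\subseteq R$ for
$y\in Y$. Iterating the last inclusion gives $y\in R$. So $Y=R$.

To see that $R$ is a box, we use a device from von Neumann's variant of
the Stone--Weierstrass theorem; see \cite{Jewett}. Let $\Theta$ be the
set of $\theta\in[0,1]^d$ with $\theta R+(1-\theta)R\subseteq R$. It is
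compact, contains every $\lambda_i$, and is closed under products and
under $\theta\mapsto1-\theta$. Fix $i$, $v$ and $0<t<1$, and choose
positive integers $M_n$ with $M_n(\sigma_v\lambda_i)^n\to-\log(1-t)$.
Any limit point of $1-(1-\lambda_i^n)^{M_n}$ lies in $\Theta$. Its $v$th
coordinate is $t$, and its $w$th coordinate is $0$ if
$\sigma_w\lambda_i<\sigma_v\lambda_i$. For each $w\ne v$ some $i$
satisfies this inequality, since the $\lambda_i$ generate $K$ and have
sum $1$. Taking products, we find that $\Theta$ contains all points of
$[0,1]^d$ on the coordinate axes. Hence $\Theta=[0,1]^d$, and $R$ is a
box.

Now let $E=G_i\times E'$, and let $\pi:E\to E'$ be the projection. Put
\[
 \phi(y)=\mu(X_y),\quad g(z)=\mu(Z_z)/H_{G_i},\quad
 t=\max\phi,\quad X'=\{\phi=t\}.
\]
The sets $X'$ and $\{g>t\}$ are regular. We have
$\int g\le H_{E'}\int\phi$, and $g(\sum_j\lambda_jy_j)\ge\phi(y_i)$ for
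$y_1,\ldots,y_k\in\pi Y$. Apply Lemma~\ref{lem:functions}(ii) to $\phi$
and $\min(g,t)$. It shows that $\phi=t$ almost everywhere on $\pi Y$,
and that $g\le t$ almost everywhere, hence everywhere. Since $g=t$ on
$S(X')$, Lemma~\ref{lem:functions}(i) gives
\[
 t\mu\{g=t\}\ge tH_{E'}\mu(X')\ge\int g.
\]
Thus $g=t$ almost everywhere on $\pi Z=\{g>0\}$, and
$\mu(\pi Z)=H_{E'}\mu(X')$. The induction hypothesis for
$X',\pi Y,\pi Z$ yields $\pi Y=R\times\Xi'$.

Fix $\xi'\in\Xi'$, and write $X_x,Y_x,Z_x\subseteq G_i$ for the fibres
over $(x,\xi')$. The fibre $X_x$ takes finitely many values. Call an
interior point $x$ of $R$ \emph{typical} if $\mu(X_x)=t$ and $x$ is a
density point of $\{x':X_{x'}=X_x\}$. As $X'$ and $\pi Y$ are invariant
under an open subgroup of the finite part of $E'$, almost every $x\in R$
is typical. Hence each interior point $z$ of $R$ equals
$\sum_j\lambda_jx_j$ for some typical $x_j$. By the density condition,
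each $z'$ near $z$ equals $\sum_j\lambda_jx_j'$ with $X_{x_j'}=X_{x_j}$.
Therefore $Z_{z'}\supseteq\sum_j\lambda_jX_{x_j}$. Both sets are compact
and open, the first has measure at most $H_{G_i}t$, and the second has
measure at least $H_{G_i}t$. So they are equal. Thus $Z_z$ is locally
constant, and hence equal to a fixed set $Z_*$, on the interior of $R$.

Fix a typical $x_0$ and $\xi_0\in X_{x_0}$. By \eqref{eq:triple} for an
index other than $i$,
\[
 Y_x\subseteq F:=\lambda_i^{-1}\bigl(Z_*-(1-\lambda_i)\xi_0\bigr)
 \qquad(x\in R).
\]
The set $F$ is compact and open of measure $t$. Hence $X_x=Y_x=F$ for
typical $x$, and $Y_x=F$ for all $x\in R$ because $Y$ is closed. As
$\xi'$ was arbitrary, $\mu(Y\setminus X)=0$ and
$Y=\overline X=R\times\Xi$ for some compact $\Xi$. This set is open,
since $X$ is invariant under an open subgroup of $E_f$.
\end{proof}

\begin{lemma}\label{lem:structure}
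Let $Q_n$ be boxes with $V_n=\mu(Q_n)\to\infty$. Let
$A_n\subseteq\OO\cap Q_n$ satisfy $\liminf|A_n|/V_n>0$ and
$D(A_n)\le o(V_n)$. Then there is a periodic set $\Pi\subseteq\OO$ with
$\rho(S(\Pi))=H\rho(\Pi)$ such that, along a subsequence,
\[
 A_n\subseteq\Pi,\qquad |(\Pi\cap\bx(A_n))\setminus A_n|=o(V_n).
\]
\end{lemma}

\begin{proof}
Multiplication by units and translation by elements of $\OO$ preserve
the hypotheses, and a periodic set has only finitely many images under
these maps. So we may assume that $A_n\subseteq B(N_n)$ with
$N_n^d\asymp V_n$. By Lemma~\ref{lem:dense}, there is $m_0$ such that
\[
 \omega_{A_n}(h)\le C\|h\|N_n^{d-1}+o(N_n^d)
\]
uniformly for $h\in m_0\OO$. Let $T=\sum_l[0,m_0)e_l$. By the
Kolmogorov--Riesz compactness theorem, we may assume that for each coset
$\xi\in\OO/m_0\OO$, the indicator of $N_n^{-1}((A_n\cap\xi)+T)$ converges
in $L^1$ to the indicator of a set $X^\xi$. Replace $X^\xi$ by its set
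of density points, and put $X=\bigcup_\xi X^\xi\times\overline\xi$, where
the closures are taken in $\Oh$. This set is regular and nonempty.

Let $\iota_n:K\to\Ad$ be the $K$-linear map which embeds diagonally and
then divides the component in $K_\infty$ by $N_n$. Give each point of
$\iota_n(K)$ the mass $N_n^{-d}$. These measures converge vaguely to
$\mu$. Along a subsequence, their restrictions to $\iota_n(A_n)$ and
$\iota_n(S(A_n))$ therefore converge to $f\mu$ and $g\mu$, where
$0\le f,g\le1$ have compact support. We may also assume that
$\iota_n(A_n)$ converges to a compact set $Y$ in the Hausdorff metric.
For almost every $x$, the integral of $f(x,\cdot)$ over $\overline\xi$ is
$m_0^{-d}1_{X^\xi}(x)$. Since $\mu(\overline\xi)=m_0^{-d}$, this forces
$f=1_X$ almost everywhere. It follows that $X\subseteq Y$ and
$\int g\le H\mu(X)$.

The set $S(A_n)$ contains $\lambda_iA_n+\sum_{j\ne i}\lambda_ja_j$ for
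all $a_j\in A_n$. Hence, for all $i$ and all $y_j\in Y$, we have $g=1$
almost everywhere on $\lambda_iX+\sum_{j\ne i}\lambda_jy_j$. These sets
are regular, and they are invariant under $m\Oh$ for a fixed $m\ge1$.
Let $Z$ be the set of $(z,\xi)\in\Ad$ for which $z$ is a density point of
\[
 \{z'\in K_\infty:g(z',\cdot)=1\text{ almost everywhere on }\xi+m\Oh\}.
\]
Then $Z$ is regular, $\mu(Z)\le\int g$, and \eqref{eq:triple} holds. By
Lemma~\ref{lem:equality}, $Y=R\times\Xi$ and $\mu(Y\setminus X)=0$.

Let $\Pi=\OO\cap\Xi$. As $\Xi$ is open, $A_n\subseteq\Pi$ for large $n$.
Moreover, $N_n^{-1}\bx(A_n)\to R$ and
$N_n^{-d}|A_n|\to\mu(R)\rho(\Pi)$, which gives the required estimate.
Finally, $Z$ contains the product of the interior of $R$ with $S(\Xi)$.
So $\rho(S(\Pi))=\mu(S(\Xi))\le H\mu(\Xi)=H\rho(\Pi)$, and equality holds
by Lemma~\ref{lem:functions}(i).
\end{proof}

We now treat sets which nearly fill a box, using a dyadic decomposition
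towards its faces.

\begin{lemma}\label{lem:box}
Let $\Pi\subseteq\OO$ be periodic with $\rho(S(\Pi))=H\rho(\Pi)$. There
is $\eta_0>0$ such that the following holds. If $A\subseteq\Pi$ is
finite, $R=\bx(A)$ has measure $V\ge2$, and
$|(\Pi\cap R)\setminus A|\le\eta_0V$, then
\[
 D(A)\ge-O_\Pi\bigl(\log^{d-1}V\bigr).
\]
\end{lemma}

\begin{proof}
Constants in this proof may depend on $\Pi$. For $W\subseteq R$, let
\[
 M(W)=|(\Pi\cap W)\setminus A|,\qquad
 \nu(W)=HM(W)-|(S(\Pi)\cap W)\setminus S(A)|.
\]
Both are additive in $W$. If $W$ is a box, then \eqref{eq:Skr} gives
\[
 \nu(W)=|S(A)\cap W|-H|A\cap W|+O\bigl(\log^{d-1}(2+\mu(W))\bigr).
\]
So it suffices to prove that $\nu(R)\ge-C\log^{d-1}V$. Since
$S(A\cap W)\subseteq W$, the same formula and Theorem~\ref{thm:dilates}
give
\begin{equation}\label{eq:local}
 \nu(W)\ge D(A\cap W)-o(\mu(W))\ge-o(\mu(W))\qquad(\mu(W)\to\infty),
\end{equation}
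uniformly in $A$ and in the box $W$.

Parametrize each side of $R$ affinely by $[0,1]$. Partition $(0,1)$ into
the intervals
\[
 I_0=[1/4,3/4],\qquad I_{-t}=[2^{-t-2},2^{-t-1}),\qquad I_t=1-I_{-t}
 \qquad(t\ge1).
\]
For $s\in\Z^d$, let $W_s\subseteq R$ be the box with sides $I_{s_v}$.
Put $|s|=\sum_v|s_v|$ and $V_s=\mu(W_s)\asymp2^{-|s|}V$. Call $s'$ a
\emph{neighbour} of $s$ if $\|s'-s\|_\infty\le1$.

We first claim that there is $\eta>0$ such that, for large $V_s$,
\begin{equation}\label{eq:fill}
 \nu(W_s)=HM(W_s)\quad
 \text{if $M(W_{s'})\le\eta V_{s'}$ for all neighbours $s'$ of $s$.}
\end{equation}
Let $z\in S(\Pi)\cap W_s$. The union of the neighbouring boxes contains a
box $W$ centred at $z$ with $\mu(W)\asymp V_s$. If $\Pi$ is invariant
under $m\OO$, then the solutions in $\Pi^k$ of $\sum_i\lambda_ia_i=z$
include a coset of the lattice
$\{x\in(m\OO)^k:\sum_i\lambda_ix_i=0\}$. This lattice has rank $(k-1)d$
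and is invariant under units. The real affine span of the coset contains
$(z,\ldots,z)$. After using a unit to make the sides of $W$ comparable,
we see that at least $cV_s^{k-1}$ solutions lie in $W^k$. Each point of
$\Pi\setminus A$ occurs in at most $CV_s^{k-2}$ of them. For small
$\eta$, some solution therefore lies in $A^k$. Thus $z\in S(A)$, which
proves \eqref{eq:fill}.

Call $s$ \emph{bad} if $M(W_s)>\eta V_s$. Choose $\eta_0$ so small that
no $s$ with $\|s\|_\infty\le d+1$ is bad. Call a bad $s$ \emph{extreme}
if there is no bad $s'$ with $\|s'-s\|_\infty\le d+2$ and $|s'|<|s|$.
We next claim that there is $\kappa>0$ such that, for every extreme $s$
with $V_s\ge1/\kappa$,
\begin{equation}\label{eq:gain}
 \nu(W_{s'})\ge\kappa V_{s'}\quad
 \text{for some $s'$ with }\|s'-s\|_\infty\le1/\kappa.
\end{equation}
If not, there is a sequence of counterexamples $(A,s)$ with
$\kappa\to0$, and hence $V_s\to\infty$. The set $J=\{v:|s_v|>d+1\}$ is
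nonempty. For $v\in J$, obtain $s^v$ from $s$ by moving its $v$th
coordinate $d+1$ steps towards $0$. Every neighbour $s'$ of $s^v$ has
$|s'|<|s|$, so it is not bad. By \eqref{eq:fill},
\begin{equation}\label{eq:full}
 M(W_{s^v})=\nu(W_{s^v})/H=o(V_s)\qquad(v\in J).
\end{equation}

Define a closed box $Q\subseteq R$ as follows. For $v\notin J$, its
$v$th side is $[0,1]$. For $v\in J$, it is the smallest closed interval
containing the $v$th side of $W_{s^v}$ and the nearer endpoint of
$[0,1]$. Then $Q$ contains $W_s$ and all $W_{s^v}$, and
$\mu(Q)\asymp V_s$. Apart from a subset of $2d$ boxes of measure
$o(V_s)$, the box $Q$ is a union of boxes $W_{s'}$ with
$\|s'-s\|_\infty\le1/\kappa$. Hence $\nu(Q)\le o(V_s)$, and
\eqref{eq:local} gives $D(A\cap Q)\le o(V_s)$. Also $|A\cap Q|\ge cV_s$
by \eqref{eq:full}. By Lemma~\ref{lem:structure}, along a subsequence
there is a periodic set $\Pi'\supseteq A\cap Q$ such that $A$ contains
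all but $o(V_s)$ points of $\Pi'\cap R'$, where $R'=\bx(A\cap Q)$.

By \eqref{eq:Skr} and \eqref{eq:full}, we have $\Pi\subseteq\Pi'$ and
$\mu(W_{s^v}\setminus R')=o(V_s)$ for $v\in J$. If $J$ contains distinct
$v,w$, then each side of $W_s$ is the corresponding side of $W_{s^v}$ or
of $W_{s^w}$. If $J=\{v\}$, then $Q$ contains a whole face of $R$, this
face contains a point of $A$, and $W_s$ lies between this face and
$W_{s^v}$. In both cases $\mu(W_s\setminus R')=o(V_s)$. Therefore
$M(W_s)=o(V_s)$, although $s$ is bad. This proves \eqref{eq:gain}.

Starting from a bad $s$ and repeatedly passing to a nearby bad index
with smaller $|\cdot|$, we reach an extreme $s^*$ with $|s^*|=|s|-r$ and
$\|s^*-s\|_\infty\le(d+2)r$ for some $r\ge0$. Since
$\sum_r(r+1)^d2^{-r}$ converges, for every $t$ we have
\begin{equation}\label{eq:charge}
 \sum_{s\text{ bad},\ |s|\le t}V_s\le C\sum_{s\text{ extreme},\ |s|\le t}V_s.
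\end{equation}

Let $L$ be a large constant. We may assume that $V\ge L$, since
otherwise $|A|$ is bounded. Put $t=\lfloor\log_2(V/L)\rfloor$ and
\[
 \mathcal N=\{s:|s|\le t,\ \nu(W_s)<0\},\qquad
 \mathcal P=\{s:|s|\le t,\ \nu(W_s)\ge\kappa V_s\}.
\]
By \eqref{eq:fill}, each $s\in\mathcal N$ has a bad neighbour. For those
with $|s|\le t-d-d/\kappa$, apply \eqref{eq:charge} and then
\eqref{eq:gain}; the resulting indices $s'$ lie in $\mathcal P$. There
are only $O(\log^{d-1}V)$ other indices in $\mathcal N$, each with
$V_s=O(L)$. Thus
\[
 \sum_{s\in\mathcal N}V_s\le C_1\sum_{s\in\mathcal P}V_s+O\bigl(L\log^{d-1}V\bigr),
\]
where $C_1$ is independent of $L$. By \eqref{eq:local}, we can fix $L$
so large that $\nu(W_s)\ge-\kappa V_s/C_1$ whenever $|s|\le t$. Then
\[
 \sum_{|s|\le t}\nu(W_s)\ge\kappa\sum_{s\in\mathcal P}V_s
 -\frac\kappa{C_1}\sum_{s\in\mathcal N}V_s\ge-C\log^{d-1}V.
\]
The rest of $R$, including its boundary, is covered by the closed boxes
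which share a vertex with $R$ and have relative side lengths $2^{-t_v}$,
where the $t_v$ are nonnegative integers with sum $t$. There are
$O(\log^{d-1}V)$ of these boxes. Each has measure at most $2L$, so it
contains $O(1)$ points of $S(\Pi)$. Hence $\nu(R)\ge-C\log^{d-1}V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Suppose that the lower bound fails for every $C$. By
Lemma~\ref{lem:model}, there are sets $A_n\subseteq\OO$, lying in boxes
of measure $O(|A_n|)$, with
\[
 D(A_n)/(\log2|A_n|)^{d-1}\to-\infty.
\]
Then $|A_n|\to\infty$, and $\mu(\bx(A_n))\asymp|A_n|$ by \eqref{eq:Skr}.
By Lemma~\ref{lem:structure}, infinitely many $A_n$ satisfy the
hypotheses of Lemma~\ref{lem:box} with the same $\Pi$. This is a
contradiction.

For the upper bound, let $t$ be large, and let $x$ be uniformly
distributed in a fundamental domain for $\OO$ in $K_\infty$. Put
$R=x+[0,t]^d$ and $A=\OO\cap R$. The lattice $S(\OO)$ contains $\OO$ with
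index $H$. We have $H>1$, since the norm of $\lambda_1$ lies in $(0,1)$.
For $z\in R$, let $\ell_v(z)$ be the distance from its $v$th coordinate to
the nearer endpoint of the $v$th side. If $z=\sum_i\lambda_ia_i$ with
$a_i\in A$, then positivity gives $|\sigma_v(a_i-a_j)|\le C\ell_v(z)$ for
all $i,j,v$. Let
\[
 R'=\Bigl\{z\in R:\prod_v\ell_v(z)<C^{-d}\Bigr\}.
\]
If $z\in R'$, then each $a_i-a_j$ has norm less than $1$ in absolute
value, so all $a_i$ are equal and $z\in\OO$. Thus $S(A)$ is a subset of
$S(\OO)\cap R$ which misses $R'\setminus\OO$. Taking expectations,
\[
 \mathbb E\,D(A)\le-(H-1)\mu(R')\le-c\log^{d-1}t.
\]
Since $|A|\asymp t^d$ for every $x$, some choice of $x$ gives the
required set.
\end{proof}

\begin{remark}
Two questions are not settled here. Our arguments do not apply to
families of three or more matrices which are not pre-commuting; for
those, the optimal coefficient is unknown in general. Also,
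Remark~\ref{rem:sharp} and Theorem~\ref{thm:log} show that the true
order of the error depends on the family and not only on $d$. We have
not determined it for the remaining pre-commuting families.
\end{remark}

\end{document}
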